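\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{A short proof of the continuity of SLE$_\kappa$ in $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson Viklund, Rohde and Wong showed that the SLE$_\kappa$ curves driven by one Brownian path almost surely exist for all $\kappa<8(2-\sqrt3)$ at once, and depend continuously on $\kappa$ in the supremum norm. We give a short proof. We integrate one supermartingale of the forward Loewner flow over the starting point and over $\sqrt\kappa$, and apply the maximal inequality once. No moment bounds, discretization or chaining are needed. A small addition to the argument extends the result to all $\kappa<4$.
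\end{abstract}

\maketitle

\section{Introduction and Main Result}

The Loewner equation turns a continuous real function, the driving term, into a family of conformal maps called a Loewner chain. The driving term $\sqrt\kappa B_t$, where $B$ is a standard Brownian motion, gives the Schramm-Loewner evolution SLE$_\kappa$. For each fixed $\kappa$ this chain is almost surely generated by a curve \cite{RS,LSW}. It is a separate matter whether one event of full probability serves for a whole interval of $\kappa$, since multiplying a driving term by a constant can destroy the curve \cite{LMR}. The first result of this kind is due to Johansson Viklund, Rohde and Wong \cite{JVRW}. Put $\kappa_0=8(2-\sqrt3)\approx2.14$.

\begin{thm}[\cite{JVRW}]\label{main}
Almost surely, the Loewner chain driven by $\sqrt\kappa B$ is generated by a curve $\gamma^\kappa$ for every $\kappa\in[0,\kappa_0)$. With the capacity parameterization, $\kappa\mapsto\gamma^\kappa|_{[0,1]}$ is continuous on $[0,\kappa_0)$ in the supremum norm.
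\end{thm}

Our purpose is to give a simpler proof. See Section~\ref{strategy} for an outline and Theorem~\ref{precise} for the precise statement.

The proof in \cite{JVRW} cuts $(t,y,\kappa)$-space into Whitney-type boxes. It controls a derivative at their corners by the Borel--Cantelli lemma, using moment bounds from \cite{JVL} and, near $\kappa=0$, from \cite{RS}. It then applies a distortion estimate in each of the three variables and sums along chains of boxes. Friz, Tran and Yuan \cite{FTY} reached the range $[0,8/3)$ by combining moment bounds for increments in $t$ and in $\kappa$ with a new Garsia--Rodemich--Rumsey inequality. Convergence along a given sequence $\kappa_j\to\kappa\in(0,8/3)$ is also proved in \cite{BLM}.

The proof below uses none of this machinery. Uniformity in time comes from the maximal inequality for a single supermartingale, and $\kappa=0$ needs no separate treatment. Apart from textbook facts, the only result we quote is the deterministic criterion for a chain to be generated by a curve (Theorem~\ref{criterion}), on which \cite{JVRW} also relies.

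Several ingredients have earlier sources. One-point martingales of the type we use go back to \cite{RS}. Margarint, Shekhar and Yuan \cite{MSY} and Yuan \cite{Yuan} construct the SLE curve from the forward flow started on grids of points, and \cite{MSY} uses supermartingales that work for a range of $\kappa$. Lawler and Sheffield \cite{LS} integrate a one-point local martingale against area to define the natural parameterization. The bound on $\partial_aF$ in Lemma~\ref{det} is an infinitesimal form of \cite[Lemma~2.3]{JVRW}, and we prove it directly. What we add is the observation that integrating over the starting point and the parameter together replaces all the grids and union bounds.

The method also gives more. Put $\kappa_\infty=8(2+\sqrt3)$.

\begin{thm}\label{extension}
Theorem~\ref{main} holds with $[0,\kappa_0)$ replaced by $[0,4)\cup(\kappa_\infty,\infty)$.
\end{thm}

The range $\kappa>\kappa_\infty$ was pointed out in \cite{JVRW}. The range $8/3\le\kappa<4$ is new as far as we know. We leave open whether the curves exist simultaneously for $4\le\kappa\le\kappa_\infty$.

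\subsection{Overview of the paper}
Section~\ref{detsec} contains one deterministic lemma, and Section~\ref{probsec} contains the probabilistic estimate. They are combined at the start of Section~\ref{proofsec} to prove Theorem~\ref{main}. The remainder of that section, on H\"older continuity and Theorem~\ref{extension}, is not needed for the main result.

\section{The Deterministic Loewner Equation}\label{detsec}

In this section $B:[0,\infty)\to\mathbb R$ is any continuous function with $B_0=0$. We use $a=\sqrt\kappa$ as the parameter. For $z$ in the upper half-plane $\HH$, the Loewner equation
\begin{equation}\label{ode}
\partial_tg_t(z)=\frac{2}{g_t(z)-aB_t},\qquad g_0(z)=z,
\end{equation}
has a solution up to a time $\tau=\tau(z,a)\in(0,\infty]$. The map $g_t$ is conformal from $H_t=\{z:\tau>t\}$ onto $\HH$; see \cite[Chapter~4]{Law}. Write
\[
Z_t=g_t(z)-aB_t,\qquad Y_t=\Im Z_t,\qquad \theta_t=\arg Z_t,
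\]
and let
\[
F(w)=F_t^a(w)=g_t^{-1}(w+aB_t),\qquad w\in\HH,
\]
be the inverse of $z\mapsto Z_t$. Primes on maps denote complex derivatives. The chain is \emph{generated by} a curve $\gamma$ if, for every $t$, the domain $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$.

\begin{thm}[{\cite[Theorem~4.1]{RS}}]\label{criterion}
Fix $a$. If $\gamma(t)=\lim_{y\to0+}F_t^a(iy)$ exists for all $t\ge0$ and is continuous in $t$, then the chain is generated by $\gamma$.
\end{thm}

From \eqref{ode} we have
\begin{equation}\label{logs}
\partial_t\log Y_t=-\frac{2}{|Z_t|^2},\qquad \partial_t\log g_t'(z)=-\frac{2}{Z_t^2}.
\end{equation}
Hence $\partial_t\log|g_t'|\ge\partial_t\log Y_t$ and $\partial_tY_t^2\ge-4$, so that
\begin{equation}\label{basic}
\frac1{|g_t'(z)|}\le\frac{Y_0}{Y_t},\qquad Y_0^2\le Y_t^2+4t.
\end{equation}

The path $s\mapsto g_s(F_t^a(w))$, $0\le s\le t$, is the solution of the differential equation in \eqref{ode} with terminal value $w+aB_t$. Followed backward in time, it moves away from the real line and meets no singularity. By the standard theorems on dependence on parameters, $F_t^a(w)$ is therefore continuous in $(t,a,w)$, smooth in $(a,w)$ and holomorphic in $w$.

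Throughout the paper we restrict to $t\in[0,T]$, $y\in(0,1]$ and $a$ in a compact interval. The letter $C$ denotes a finite constant that may depend on $T$, on this interval, on fixed exponents and on the path $B$, but never on $t$, $y$, $a$ or $w$. Let
\[
D_y=\{w:|w-iy|\le y/2\}.
\]

\begin{lem}\label{det}
For $w\in D_y$ we have $|F(w)|\le C$ and $|\partial_aF(w)|\le C/y$. Consequently $|\partial_aF'(iy)|\le C/y^2$.
\end{lem}

\begin{proof}
Let $z=F(w)$, $g_s=g_s(z)$ and $m=\max_{[0,T]}|B|$. By \eqref{basic}, $Y_0=\Im z\le C$. In backward time $\Re g_s$ moves toward $aB_s$, so $|\Re z|\le|w|+am$. This proves the first bound.

Let $v_s$ be the derivative of $g_s(F_t^a(w))$ with respect to $a$, with $t$ and $w$ held fixed. Then $v_0=\partial_aF(w)$, $v_t=B_t$ and $\partial_sv_s=-2(v_s-B_s)/Z_s^2$. By \eqref{logs}, $\partial_s(v_s/g_s')=2B_s/(Z_s^2g_s')$, and so
\begin{equation}\label{variation}
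\partial_aF(w)=\frac{B_t}{g_t'}-\int_0^t\frac{2B_s}{Z_s^2\,g_s'}\,ds.
\end{equation}
Using \eqref{logs} and \eqref{basic},
\[
|\partial_aF(w)|\le\frac{mY_0}{Y_t}+mY_0\int_0^t\frac{-\partial_sY_s}{Y_s^2}\,ds\le\frac{2mY_0}{Y_t}\le\frac Cy.
\]
The last assertion is Cauchy's estimate for $\partial_aF$ on $D_y$.
\end{proof}

\section{SLE and the Probabilistic Estimate}\label{probsec}

From now on $B$ is a standard Brownian motion with filtration $(\mathcal F_t)$, and $\kappa=a^2$.

\subsection{Strategy}\label{strategy}
We want to show that
\[
u(a)=u_{t,y}(a)=y\,|(F_t^a)'(iy)|
\]
is at most $Cy^\ee$ for some $\ee>0$. Then $F_t^a(iy)$ converges uniformly in $(t,a)$ as $y\to0$, and the theorem follows.

By Lemma~\ref{det}, $u$ is Lipschitz in $a$ with constant $C/y$. So if $u$ is of order one somewhere, it stays so on an interval of length comparable to $y$. To exclude this it is enough to have $\int u^p\,da\le Cy^\delta$ with $\delta>1$. We obtain this bound for all $t$ and $y$ at once, because a weighted integral of $|F'|^p$ over $w$ and $a$ is a nonnegative supermartingale in $t$.

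\subsection{The supermartingale}

\begin{lem}\label{ito}
Let $\alpha,\delta\in\mathbb R$ and $b(\alpha,\kappa)=2\alpha-\kappa\alpha(\alpha+1)/4$. For fixed $(z,a)$ and $t<\tau$, the process
\[
M_t=|g_t'(z)|^{-\delta}(\sin\theta_t)^\alpha
\]
satisfies
\[
\frac{dM}{M}=-\Big[2\big(b(\alpha,\kappa)-\delta\big)\cos^2\theta+\Big(2\delta+\frac{\kappa\alpha}2\Big)\sin^2\theta\Big]\frac{dt}{|Z|^2}+\frac{a\alpha\cos\theta}{|Z|}\,dB.
\]
\end{lem}

\begin{proof}
It\^o's formula gives $d\log Z=(2-\kappa/2)Z^{-2}dt-aZ^{-1}dB$. Since $\sin\theta=Y/|Z|$, this and \eqref{logs} yield
\[
d\log M=\Big[2\delta\cos2\theta-2\alpha-\alpha\Big(2-\frac\kappa2\Big)\cos2\theta\Big]\frac{dt}{|Z|^2}+\frac{a\alpha\cos\theta}{|Z|}\,dB.
\]
Passing to $dM/M$ adds $\frac12\kappa\alpha^2\cos^2\theta$ to the bracket. Now collect the coefficients of $\cos^2\theta$ and $\sin^2\theta$.
\end{proof}

The next lemma is the only place where an exceptional event is discarded in the proof of Theorem~\ref{main}. We write $dA$ for area measure.

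\begin{lem}\label{maximal}
Let $I\subset[0,\infty)$ be a compact interval. Let $N_t(z,a)\ge0$, $t<\tau(z,a)$, be jointly measurable and continuous in $t$. Suppose that for each $(z,a)\in\HH\times I$ it is an It\^o process with nonpositive drift. Put
\[
S_t=\int_I\int_{H_t}N_t(z,a)\,e^{-|z|}\,dA(z)\,da.
\]
If $S_0$ is a finite constant, then $\sup_{t\ge0}S_t<\infty$ almost surely.
\end{lem}

\begin{proof}
Set $N_t=0$ for $t\ge\tau$. For fixed $(z,a)$, the stopping times $\sigma_n=n\wedge\inf\{t:Y_t\le1/n\text{ or }N_t\ge n\}$ are smaller than $\tau$ and increase to $\tau$, and each $N_{t\wedge\sigma_n}$ is a supermartingale. By Fatou's lemma, for $s<t$,
\[
\mathbb E[N_t\mid\mathcal F_s]\le1_{\{s<\tau\}}\liminf_nN_{s\wedge\sigma_n}=N_s.
\]
By Tonelli's theorem $S$ is a nonnegative supermartingale. The maximal inequality gives $\mathbb P(\sup_{t\in\mathbb Q_+}S_t>R)\le S_0/R$. Every path of $N$ is lower semicontinuous in $t$, and so is $S$, again by Fatou's lemma. Thus the supremum over rational times equals the supremum over all times.
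\end{proof}

For $\kappa_1>0$ we maximize $b(\cdot,\kappa_1)$ by choosing
\begin{equation}\label{exponents}
\alpha=\frac4{\kappa_1}-\frac12,\qquad \delta=b(\alpha,\kappa_1)=\frac{(8-\kappa_1)^2}{16\kappa_1},\qquad p=2+\delta.
\end{equation}
The numbers $\kappa_0$ and $\kappa_\infty$ are the two solutions of $\delta=1$. In particular $\delta>1$ when $\kappa_1<\kappa_0$.

\begin{prop}\label{integral}
Let $0<\kappa_1<8$ and $a_1=\sqrt{\kappa_1}$. Almost surely, for every $T$ there is $C<\infty$ such that
\[
\int_0^{a_1}u_{t,y}(a)^p\,da\le Cy^\delta,\qquad t\in[0,T],\ y\in(0,1].
\]
\end{prop}

\begin{proof}
Here $\alpha>0$, so $b(\alpha,\kappa)\ge\delta$ for $0\le\kappa\le\kappa_1$. By Lemma~\ref{ito}, $M$ has nonpositive drift for every $a\in[0,a_1]$. Also $M_0\le1$. Apply Lemma~\ref{maximal} to $M$ and substitute $z=F(w)$, for which $|g_t'(z)|^{-1}=|F'(w)|$ and $dA(z)=|F'(w)|^2dA(w)$. We find that almost surely
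\[
\sup_{t\ge0}\int_0^{a_1}\int_\HH|F'(w)|^p(\sin\arg w)^\alpha e^{-|F(w)|}\,dA(w)\,da<\infty.
\]
On $D_y$ we have $\sin\arg w\ge1/3$ and, by Lemma~\ref{det}, $|F|\le C$. Since $|F'|^p$ is subharmonic,
\[
\int_0^{a_1}|F'(iy)|^p\,da\le\frac4{\pi y^2}\int_0^{a_1}\int_{D_y}|F'|^p\,dA\,da\le\frac C{y^2}.
\]
Multiply by $y^p$.
\end{proof}

\section{Proof of Theorem~\ref{main} and H\"older Regularity}\label{proofsec}

The following statement contains Theorem~\ref{main}, because a continuous function on a compact rectangle is uniformly continuous.

\begin{thm}\label{precise}
There is an event of probability one on which the limit
\[
\gamma^\kappa(t)=\lim_{y\to0+}F_t^{\sqrt\kappa}(iy)
\]
exists and is jointly continuous for $(t,\kappa)\in[0,\infty)\times[0,\kappa_0)$. On this event, for every $\kappa\in[0,\kappa_0)$, the chain driven by $\sqrt\kappa B$ is generated by $\gamma^\kappa$.
\end{thm}

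\begin{proof}
Fix $\kappa_1\in(0,\kappa_0)$, work on the event of Proposition~\ref{integral}, and fix $T$. Let
\[
\ee=\frac{\delta-1}{p+1}>0.
\]
Given $t$, $y$ and $a\in[0,a_1]$, choose a subinterval of $[0,a_1]$ of length $a_1y^{1+\ee}$ that contains $a$. By Proposition~\ref{integral} it contains a point $\tilde a$ with $u(\tilde a)^p\le Cy^{\delta-1-\ee}=Cy^{p\ee}$. By Lemma~\ref{det}, $|u(a)-u(\tilde a)|\le C|a-\tilde a|/y\le Cy^\ee$. Therefore
\begin{equation}\label{key}
y\,|(F_t^a)'(iy)|=u(a)\le Cy^\ee.
\end{equation}
Integrating along the imaginary axis gives
\begin{equation}\label{cauchy}
|F_t^a(iy)-F_t^a(i\tilde y)|\le Cy^\ee,\qquad0<\tilde y<y\le1.
\end{equation}
So the continuous functions $(t,a)\mapsto F_t^a(iy)$ converge uniformly on $[0,T]\times[0,a_1]$ as $y\to0$, and their limit is continuous. Intersect the events over a sequence $\kappa_1\uparrow\kappa_0$ and apply Theorem~\ref{criterion}.
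\end{proof}

\subsection{A quantitative estimate}
The same bounds give joint H\"older continuity up to $t=0$ and $\kappa=0$. We have not tried to match the sharper exponents that \cite{JVRW} obtains away from these edges.

\begin{cor}
Let $0<\kappa_1<\kappa_0$ and $0<h<1/2$, and let $\ee$ be as above. Almost surely, for $s,t\in[0,T]$ and $\kappa,\tilde\kappa\in[0,\kappa_1]$,
\[
|\gamma^\kappa(t)-\gamma^{\tilde\kappa}(s)|\le C\big(|t-s|^h+|\sqrt\kappa-\sqrt{\tilde\kappa}|\big)^{\ee/(1+\ee)}.
\]
\end{cor}

\begin{proof}
Let $r$ be the sum in parentheses. We may assume $0<r\le1$, and we put $y=r^{1/(1+\ee)}\ge r$. On the line $\Im\zeta=y$, the map $f_t=g_t^{-1}$ satisfies $|f_t'|\le C/y$ by \eqref{basic}, and hence $|\partial_tf_t(\zeta)|=2|f_t'(\zeta)|/|\zeta-aB_t|\le C/y^2$. Together with Lemma~\ref{det} and the $h$-H\"older continuity of $B$, this gives
\[
|F_t^a(iy)-F_s^{\tilde a}(iy)|\le C\Big(\frac{|t-s|}{y^2}+\frac{|B_t-B_s|+|a-\tilde a|}{y}\Big)\le\frac{Cr}y=Cy^\ee,
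\]
where $\tilde a=\sqrt{\tilde\kappa}$. Now use \eqref{cauchy}.
\end{proof}

\subsection{Larger values of $\kappa$}
We now prove Theorem~\ref{extension}. By the last step in the proof of Theorem~\ref{precise}, it suffices to establish \eqref{key} almost surely, with some $\ee>0$, on each interval $1\le\kappa\le\kappa_1$ with $\kappa_1<4$, and on each compact subinterval of $(\kappa_\infty,\infty)$.

\begin{proof}[Proof for $1\le\kappa\le\kappa_1<4$]
The idea is to replace the worst-case bound on $\partial_aF$ by one that can be built into the supermartingale. By \eqref{logs},
\[
\partial_s\frac{g_s}{g_s'}=\frac4{Z_sg_s'}+\frac{2aB_s}{Z_s^2g_s'}.
\]
With $z=F(w)$, this turns \eqref{variation} into
\[
a\,\partial_aF(w)=F(w)-wF'(w)+4\int_0^t\frac{ds}{Z_sg_s'}.
\]
On $D_y$ the first two terms are bounded, by Lemma~\ref{det} and \eqref{basic}. As $a\ge1$, we get
\begin{equation}\label{J}
|\partial_aF(w)|\le C\,(1+J_t(z)),\qquad\text{where }J_t(z)=\int_0^t\frac{ds}{|Z_s|\,|g_s'|}.
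\end{equation}

In place of \eqref{exponents}, choose $\alpha>0$ with $\kappa_1(\alpha+2)<8$. Then $b(\alpha,\kappa_1)$ and $b(\alpha+1,\kappa_1)$ are both positive. Let $2\delta$ be the smaller of them, and let $p=2+\delta$. By Lemma~\ref{ito}, for $\kappa\le\kappa_1$ the drift of $M$ is at most $-2\delta M/|Z|^2$, and the drift of $M\sin\theta$ is nonpositive. By \eqref{basic}, $M\sin\theta\,\partial_tJ\le Y_0M/|Z|^2$. Hence
\[
N=(1+J)M\sin\theta+\frac{Y_0}{2\delta}M
\]
has nonpositive drift, and $N_0\le1+Y_0/(2\delta)$. Apply Lemma~\ref{maximal}, substitute $z=F(w)$ as before, and use \eqref{J}. With $a_1=\sqrt{\kappa_1}$, this gives almost surely
\[
\int_1^{a_1}\int_{D_y}|F'|^p\,|\partial_aF|\,dA\,da\le C.
\]
Koebe's distortion theorem gives $|F'(iy)|\le C|F'(w)|$ on $D_y$. Cauchy's formula, averaged over circles, gives $|\partial_aF'(iy)|\le Cy^{-3}\int_{D_y}|\partial_aF|\,dA$. Therefore, for $a\in[1,a_1]$,
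\[
u(a)^{p+1}-u(1)^{p+1}\le(p+1)\,y^{p+1}\int_1^{a_1}|F'(iy)|^p\,|\partial_aF'(iy)|\,da\le Cy^{\delta}.
\]
Since \eqref{key} is already known at $a=1$, it follows on $[1,a_1]$ with a possibly smaller $\ee>0$.
\end{proof}

\begin{proof}[Proof for $\kappa_\infty<\kappa_1\le\kappa\le\kappa_2$]
Take $\alpha$, $\delta$ and $p$ from \eqref{exponents}. Now $-1/2<\alpha<0$ and $\delta>1$. Since $\alpha(\alpha+1)<0$, we have $b(\alpha,\kappa)\ge\delta$ for $\kappa\ge\kappa_1$. By \eqref{logs}, $\Upsilon=Y/|g'|$ satisfies $\partial_t\log\Upsilon=-4\sin^2\theta/|Z|^2$. Lemma~\ref{ito} then shows that $N=\Upsilon^\mu M$ has nonpositive drift for $\mu=\kappa_2/16$. Its initial value $Y_0^\mu(\sin\theta_0)^\alpha$ is integrable against $e^{-|z|}dA$ because $\alpha>-1$.

For $z=F(w)$ with $w\in D_y$ we have $\Upsilon_t\ge y|F'(w)|/2$. So the proof of Proposition~\ref{integral}, applied to $N$, gives
\[
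\int_{\sqrt{\kappa_1}}^{\sqrt{\kappa_2}}u(a)^{p+\mu}\,da\le Cy^\delta.
\]
The derivation of \eqref{key} now applies with $p+\mu$ in place of $p$.
\end{proof}

\begin{thebibliography}{JVRW}

\bibitem[BLM]{BLM}
D.~Beliaev, T.~J.~Lyons and V.~Margarint, \emph{Continuity in $\kappa$ in SLE$_\kappa$ theory using a constructive method and rough path theory}, arXiv:2002.08308.

\bibitem[FTY]{FTY}
P.~K.~Friz, H.~Tran and Y.~Yuan, \emph{Regularity of SLE in $(t,\kappa)$ and refined GRR estimates}, Probab. Theory Related Fields \textbf{180} (2021), 71--112.

\bibitem[JVL]{JVL}
F.~Johansson Viklund and G.~F.~Lawler, \emph{Optimal H\"older exponent for the SLE path}, Duke Math. J. \textbf{159} (2011), 351--383.

\bibitem[JVRW]{JVRW}
F.~Johansson Viklund, S.~Rohde and C.~Wong, \emph{On the continuity of SLE$_\kappa$ in $\kappa$}, Probab. Theory Related Fields \textbf{159} (2014), 413--433; arXiv:1206.1956.

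\bibitem[Law]{Law}
G.~F.~Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.

\bibitem[LSW]{LSW}
G.~F.~Lawler, O.~Schramm and W.~Werner, \emph{Conformal invariance of planar loop-erased random walks and uniform spanning trees}, Ann. Probab. \textbf{32} (2004), 939--995.

\bibitem[LS]{LS}
G.~F.~Lawler and S.~Sheffield, \emph{A natural parametrization for the Schramm--Loewner evolution}, Ann. Probab. \textbf{39} (2011), 1896--1937.

\bibitem[LMR]{LMR}
J.~Lind, D.~E.~Marshall and S.~Rohde, \emph{Collisions and spirals of Loewner traces}, Duke Math. J. \textbf{154} (2010), 527--573.

\bibitem[MSY]{MSY}
V.~Margarint, A.~Shekhar and Y.~Yuan, \emph{On Loewner chains driven by semimartingales and complex Bessel-type SDEs}, arXiv:2106.15429.

\bibitem[RS]{RS}
S.~Rohde and O.~Schramm, \emph{Basic properties of SLE}, Ann. of Math. (2) \textbf{161} (2005), 883--924.

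\bibitem[Yu]{Yuan}
Y.~Yuan, \emph{Refined regularity of SLE}, arXiv:2109.12992.

\end{thebibliography}

\end{document}
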